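\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\om}{\bm{\omega}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\nn}{\mathbf{n}}

\begin{document}

\title{Exact solutions and bounds for thermal gradient-induced forces on the LISA reference masses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A temperature difference across the housing of a LISA test mass pushes on the mass through the radiometric effect, radiation pressure and outgassing. The first two have been simulated to several percent for a linear temperature profile. The third depends on the unknown positions of the gas sources and is considered uncertain by an order of magnitude. We treat the problem analytically, without assuming small gaps. The radiometric correction factor is obtained in closed form. It equals $1.2051$ for the LISA geometry, and its maximum over all temperature distributions is $1.2482$. We derive an identity between the outgassing force and the excess Brownian noise of a confined test mass, which determines the force per unit gas flow from the walls normal to the sensitive axis to within $24\%$. We also bound the outgassing force for every arrangement of sources, including those that produce no torque, in terms of the total gas load and the Brownian noise. With LISA Pathfinder parameters this bound is about $160$~pN/K at $1~\mu$Pa, three times the value for uniform outgassing of the same load from those walls.
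\end{abstract}

\maketitle

\section{Introduction}

The gravitational wave observatory LISA needs test masses (TM) that fall freely, along a sensitive axis $x$, to within $3~\mathrm{fm\,s^{-2}/Hz^{1/2}}$ at millihertz frequencies \cite{LISA}. Each TM is a 46~mm cube, separated by a few millimeters from the electrode housing of its gravitational reference sensor (GRS). A temperature difference $\Delta T$ across the housing changes the momentum of the residual gas molecules, the flux of thermal photons and the rate of outgassing. These three effects make up the transfer function $dF_x/d\Delta T$, which sets the thermal stability required of the sensor.

The reference study is that of Carbone \emph{et al.} \cite{Carbone}. They simulated the factors that correct the infinite plate formulas, finding $\kappa_R\approx1.25$ for the radiometric effect and $\kappa_{RP}\approx1.17$ for radiation pressure between black surfaces, each to several percent. Their radiometric simulation has to be repeated for each temperature distribution. They estimated the outgassing force from a lumped conductance, and their torsion pendulum data showed a small outgassing torque. As they pointed out, a source acting on the center of a TM face would have escaped that measurement.

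Direct force measurements on a prototype later gave about 100~pN/K at $10^{-5}$~Pa, roughly half of it attributed to outgassing \cite{Antonucci}. Such a value depends on the contamination of the sensor tested. The 2024 analysis of the LISA Pathfinder (LPF) mission still relies on Ref.~\cite{Carbone}, and rates the radiometric coefficient as known to about 30\% and the outgassing coefficient to no better than an order of magnitude \cite{LPF}. Separately, the narrow gaps were found to increase the Brownian noise from the gas about fifteenfold \cite{CavPRL}. This excess has been measured, simulated, and modeled through flow impedances and diffusion times \cite{CavPRL,Dolesi,Separation}.

This article replaces the simulated radiometric factor by an exact formula and finds its maximum over all temperature distributions. It then uses the Brownian noise, which is measured in flight, both to evaluate the outgassing force and to limit it when the source positions are unknown.

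Several of our tools are established. The uniformity of the molecular flux between diffuse walls, and its analogy with radiative exchange, are found in Refs.~\cite{Sone,Hardt}. We integrate over polygons as in Ref.~\cite{Arvo} and over boxes as in Ref.~\cite{Newell}. The general outgassing bound is a fluctuation--response inequality in the sense of Refs.~\cite{Dechant,Zheng}. To our knowledge, the closed forms for the GRS and the two relations between outgassing force and Brownian noise are new.

Section~\ref{model} states the results and Sec.~\ref{discussion} applies them to LISA. The derivations are in the appendixes. No new measurement or simulation is reported.

\section{Modeling of thermal gradient forces at finite gap}
\label{model}

The TM is a cube of side $L$ at uniform temperature $T_0$. It is centered in a box of sides $W_i=L+2d_i$, whose walls are at $T_0+\delta T(\rr)$. For LISA, $L=46$~mm and $(d_x,d_y,d_z)=(4,2.9,3.5)$~mm. We work to first order in $\delta T$. Except where stated, molecules do not collide with each other and are reemitted diffusely at the wall temperature. This is the model simulated in Ref.~\cite{Carbone}.

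Let $M$ be the TM surface, $H$ the housing surface, and $\nn$ the normal pointing into the gap. Faces normal to $x$ are called $X_\pm$, and likewise for $y$ and $z$. The probability density for a flight from $\rr$ to end at $\rr'=\rr+\ell\om$, with $|\om|=1$, is
\begin{equation}
k(\rr,\rr')=\frac{|\om\cdot\nn|\,|\om\cdot\nn'|}{\pi\ell^2}
\end{equation}
if the points see each other, and zero otherwise. This kernel is symmetric, integrates to one, and has the moments
\begin{equation}
\int k\,\om\,dS'=\tfrac23\nn,\qquad
\int k\,\omega_x^2\,dS'=\tfrac14(1+n_x^2).
\label{moments}
\end{equation}
For molecules of mass $m$ at pressure $P$, the flux on a wall is $\nu=P/\sqrt{2\pi mk_BT_0}$. The momentum $p$ of an emitted molecule is independent of its direction, with
\begin{equation}
\bar p^{\,2}=\tfrac{9\pi}{8}mk_BT_0,\quad
\overline{p^2}=4mk_BT_0,\quad \nu\bar p=\tfrac34P .
\label{momenta}
\end{equation}

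\subsection{Radiometer effect}

For any temperature distribution the radiometric force is
\begin{equation}
\mathbf F_R=\frac{3P}{8T_0}\int_H\delta T\,\mathbf b\,dS,\qquad
\mathbf b(\rr)=\int_M k\,\om\,dS' .
\label{FR}
\end{equation}
The torque is obtained by replacing $\mathbf b$ with $\rr\times\mathbf b$. The weight $\mathbf b$ is an elementary function, given in App.~\ref{appR}. Following Ref.~\cite{Carbone}, we write
\begin{equation}
F_{Rx}=\kappa_R\frac{PL^2}{4T_0}\Delta T
\end{equation}
for the linear profile $\delta T=-\Delta T\,x/W_x$.

To state the result, put $R=(\xi^2+\eta^2+\zeta^2)^{1/2}$ and
\begin{gather}
\tau=\arctan\frac{\eta\zeta}{\xi R},\qquad
A_\eta=\operatorname{arsinh}\frac{\eta}{\sqrt{\xi^2+\zeta^2}},\nonumber\\
A_\zeta=\operatorname{arsinh}\frac{\zeta}{\sqrt{\xi^2+\eta^2}} .\nonumber
\end{gather}
The normal and shear forces are described by the functions
\begin{align}
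G_n={}&\tfrac13R^3+\xi\eta\zeta\tau-\eta^2\zeta A_\zeta-\eta\zeta^2A_\eta,\\
G_t={}&\xi^2\zeta A_\zeta+\tfrac12\eta(\xi^2-\zeta^2)A_\eta+\xi\eta\zeta\tau\nonumber\\
&+\tfrac16(2\zeta^2-\eta^2-4\xi^2)R .
\end{align}
With $[f]_a^b=f(b)-f(a)$, define
\begin{align}
\mathcal G_x&=\Big[\big[[G_n]_{\xi=0}^{d_x}\big]_{\eta=d_y}^{L+d_y}\Big]_{\zeta=d_z}^{L+d_z},\nonumber\\
\mathcal G_y&=\Big[\big[[G_t]_{\xi=0}^{d_y}\big]_{\eta=d_x}^{L+d_x}\Big]_{\zeta=d_z}^{L+d_z},
\label{corners}
\end{align}
and obtain $\mathcal G_z$ from $\mathcal G_y$ by exchanging $d_y$ and $d_z$. Then, for all gaps,
\begin{equation}
\boxed{\;\kappa_R=\frac{L^3+\frac4\pi(\mathcal G_x+\mathcal G_y+\mathcal G_z)}{L^2W_x}\;}
\label{kappa}
\end{equation}
When the gaps are small and of a common order $d$,
\begin{equation}
\kappa_R=1+\frac{2(d_y+d_z)}{L}
-\frac{6(d_y^2+d_z^2)}{\pi L^2}\ln\frac Ld+O\Big(\frac{d^2}{L^2}\Big).
\label{expansion}
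\end{equation}

A real sensor has few thermometers, so its temperature distribution is poorly known. Every distribution obeys
\begin{equation}
|F_{Rx}|\le\kappa_*\frac{PL^2}{4T_0}\,(T_{\max}-T_{\min}),
\label{worst}
\end{equation}
with equality for a temperature step at $x=0$. Here
\begin{gather}
\kappa_*=1+\frac{4(\mathcal H_y+\mathcal H_z)}{\pi L^2},\label{kstar}\\
\mathcal H_y=\Big[\big[\xi\zeta\tau+\tfrac12(\xi^2-\zeta^2)A_\eta-\tfrac12\eta R\big]_{\xi=0}^{d_y}\Big]_{\zeta=d_z}^{L+d_z},\nonumber
\end{gather}
where $\eta=L/2$, and $\mathcal H_z$ again follows by exchanging $d_y$ and $d_z$.

There is also a simple rule for smooth distributions: integrate the infinite plate pressure over the whole housing wall, including the parts that do not face the TM. If $|\delta T(\rr)-\delta T(\rr')|\le g|\rr-\rr'|$, its error is
\begin{equation}
\Big|\mathbf F_R-\frac{P}{4T_0}\int_H\delta T\,\nn\,dS\Big|\le\frac{3P}{16T_0}\,gD,
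\label{rule}
\end{equation}
where $D=O(Ld^2\ln(L/d))$ is given exactly by Eq.~(\ref{D}). The same holds for the torque, with $\rr\times\nn$ in the integral and the right side multiplied by $\max|\rr|$.

\subsection{Thermal radiation pressure}

For black surfaces the radiation force is Eq.~(\ref{FR}) with $3P/8T_0$ replaced by $4\sigma T_0^3/c$. With the usual definition
\begin{equation}
F_{RPx}=\kappa_{RP}\frac{8\sigma T_0^3L^2}{3c}\Delta T,
\end{equation}
we therefore have $\kappa_{RP}=\kappa_R$ exactly, and Eqs.~(\ref{kappa})--(\ref{rule}) carry over.

For reflecting surfaces we give only a coarse limit, which we need for the total transfer function. Let the TM absorb a fraction $a$ of the incident radiation, reflect a fraction $\rho_s$ specularly, and diffuse the rest. For any housing, and any distribution with $|\delta T|\le\Delta T/2$, App.~\ref{appRP} shows that
\begin{equation}
|\kappa_{RP}|\le2-a+\frac4\pi(1-\rho_s).
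\label{RPbound}
\end{equation}

\subsection{Temperature dependent outgassing}

We now allow the housing to have openings of any shape, through which molecules escape. Let $S_F$ be the one-sided spectral density of the Brownian force along $x$, at low frequency, when the sensor is in equilibrium with gas at pressure $P$. For a cube in an unbounded gas it is \cite{CavPLA}
\begin{equation}
S_F^\infty=PL^2\Big(\frac{512\,mk_BT_0}{\pi}\Big)^{1/2}\Big(1+\frac\pi8\Big).
\label{Sinf}
\end{equation}
We write $\Delta S_F=S_F-S_F^\infty$ for the excess due to the housing.

Let the number of molecules released per unit area and time change by $+\Delta q/2$ on the $X_-$ wall and by $-\Delta q/2$ on the $X_+$ wall. For a uniform outgassing rate $q(T)$ this means $\Delta q=(dq/dT)\Delta T$. Appendix~\ref{appOG} shows that the force is
\begin{equation}
\boxed{\;F_{OGx}=\frac{\Delta q\,\Delta S_F}{8P}\,(1+e),\qquad|e|\le\epsilon\;}
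\label{OG}
\end{equation}
where
\begin{gather}
\epsilon=\frac{\sqrt{\lambda(B+8/9)}}{B},\qquad
B=\frac{64+8\pi}{9\pi}\,\frac{\Delta S_F}{S_F^\infty},\nonumber\\
\lambda=\frac{2W_yW_z+W_x(W_y+W_z)}{L^2}-\frac{26}{9}.
\label{eps}
\end{gather}
For an explicit source pattern that is rounded off near the TM edges, $e=0$ exactly. The physical reason is that a moving TM and a pair of opposite sources drive nearly the same flow around the TM. The effect of the openings is contained entirely in $\Delta S_F$, so no conductance has to be modeled.

The second result assumes nothing about the source positions, the geometry, the gas species or the scattering law. It requires that molecules be released as a Poisson process, that they move independently, and that warming not decrease the rate of any source. As in Ref.~\cite{Carbone}, the outgassing effect means the response through these release rates. A thermal modulation of the time for which molecules later stick to the walls is not included.

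Let $\Gamma$ be the number of molecules released in the housing per unit time. Let $\Gamma'$ and $S_F'(f)$ be the increases, per kelvin of uniform warming, that the release rates produce in $\Gamma$ and in the Brownian noise. If $|\delta T|\le\Delta T/2$ at the sources, then at each frequency $f$
\begin{equation}
\boxed{\;\Big|\frac{dF_x}{d\Delta T}\Big|_{OG}\le\sqrt{\frac{\Gamma'\,S_F'(f)}{8}}\;}
\label{bound}
\end{equation}
The gas need not be in equilibrium. For rates proportional to $e^{-\Theta/T}$ the right side is $(\Theta/T_0^2)\sqrt{\Gamma S_F/8}$. A source can be placed so that it produces no torque, but it cannot push the TM without adding to its force noise.

\section{Results and Discussion}
\label{discussion}

\subsection{Comparison with the radiometric simulations}

Table~\ref{tab} lists the terms of Eq.~(\ref{corners}) for LISA. In addition, $\mathcal H_y=189.41$~mm$^2$ and $\mathcal H_z=223.03$~mm$^2$. Hence
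\begin{equation}
\kappa_R=1.2051,\qquad\kappa_*=1.2482 .
\end{equation}
The radiometric transfer function is 21.8~pN/K at $10^{-5}$~Pa and 293~K. No distribution with the same temperature range exceeds it by more than 3.6\%.

The values 1.25 and 1.17 of Ref.~\cite{Carbone} turn out to be two estimates of the same number. They are 3.7\% high and 2.9\% low, which is compatible with their stated errors.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{c|rrrr|r}
$i$&$(+,+)$&$(-,+)$&$(+,-)$&$(-,-)$&$\mathcal G_i$\\
\hline
$x$&15209.99&978.64&1134.23&77.70&13174.8\\
$y$&10937.18&1581.32&861.09&31.73&8526.5\\
$z$&12949.47&2027.95&933.11&14.61&10003.0
\end{tabular}
\end{ruledtabular}
\caption{\label{tab}The innermost brackets of Eq.~(\ref{corners}) for LISA, in mm$^3$, at the upper ($+$) and lower ($-$) limits of $(\eta,\zeta)$.}
\end{table}

Equation~(\ref{rule}) also changes the interpretation of the torque data. Reference~\cite{Carbone} defines $\gamma_R$ as the ratio of the torque about $z$ to its infinite plate value. Extrapolating from the shear on a single face, it predicts a reduction that is first order in the gap, with $\gamma_R\approx0.83$ for $L=40$~mm and equal gaps $d=2$~mm.

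Take equal gaps and a pattern that satisfies the condition of Eq.~(\ref{rule}) and is independent of $z$ on the $X$ and $Y$ walls. Assume that its infinite plate torque is of order $PgL^4/T_0$. The housing integral differs from the infinite plate integral in two ways. Its height is $L+2d$ instead of $L$, and it includes two strips of width $d$ at each vertical edge. These strips have opposite lever arms and temperatures that differ by $O(gd)$, so they contribute only at second order. Thus
\begin{equation}
\gamma_R=1+\frac{2d}{L}+O\Big(\frac{d^2}{L^2}\ln\frac Ld\Big).
\end{equation}
The first order correction is positive, because the shear torques on the four faces cancel around the perimeter. The value measured with that sensor, 1.34 with a 50\% uncertainty, also lies above 0.83 \cite{Carbone}. We do not claim quantitative agreement. The remainder need not be small for the prototypes, and a test would require Eq.~(\ref{FR}) with the measured temperatures.

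\subsection{Outgassing and the total transfer function}

We take the following inputs from Ref.~\cite{LPF}, for water at 293~K. The TM mass is 1.928~kg. Its Brownian acceleration noise is $1.7~\mathrm{fm^2s^{-4}/Hz}$ per $\mu$Pa, an estimate from Ref.~\cite{CavPRL}. The activation temperature of that noise, measured in flight, is $\Theta=7.0$~kK. The estimated conductance from inside the housing to space is $C=19$~L/s. We use $P=1~\mu$Pa, about the pressure LPF reached in February 2017. The numbers below inherit the uncertainties of these inputs. In particular, the damping simulations have been tested at the 20\% level \cite{Dolesi}.

We then have $S_F=6.32\times10^{-30}$~N$^2$/Hz and $S_F^\infty=0.414\times10^{-30}$~N$^2$/Hz, so that
\begin{equation}
B=45.0,\qquad\lambda=2.38,\qquad\epsilon=0.232 .
\end{equation}
Reference~\cite{Carbone} writes the force as $L^2\Delta\mathcal Q/C_{\rm eff}$, where $\Delta\mathcal Q$ is the difference in gas throughput, and estimates $C_{\rm eff}\approx43$~L/s. With $\Delta\mathcal Q=k_BT_0W_yW_z\Delta q$, Eq.~(\ref{OG}) gives a central value of 32~L/s and confines $C_{\rm eff}$ to the range 25--42~L/s.

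For the worst case, we assign the entire gas load to the inside of the housing, $\Gamma=CP/k_BT_0=4.7\times10^{12}$~s$^{-1}$. Equation~(\ref{bound}) becomes
\begin{equation}
\Big|\frac{dF_x}{d\Delta T}\Big|_{OG}\le157~\mathrm{pN/K}\times\frac{P}{1~\mu\mathrm{Pa}} .
\end{equation}
If the same load is spread evenly over the two $X$ walls, Eq.~(\ref{OG}) gives $51\pm12$~pN/K at $1~\mu$Pa. Complete ignorance of the source positions thus costs about a factor of three.

At this pressure Eq.~(\ref{worst}) adds about 2~pN/K. Equation~(\ref{RPbound}) adds at most 88~pN/K, or 54~pN/K for a TM with 95\% specular reflectivity. The worst case total is about 250~pN/K. With the stability of $10^{-5}$~K/Hz$^{1/2}$ assumed in Ref.~\cite{Carbone}, this gives 2.5~fN/Hz$^{1/2}$, against an overall goal of 6~fN/Hz$^{1/2}$.

At low frequency, LPF measured temperature difference fluctuations of about $40~\mu\mathrm{K/Hz^{1/2}}\times(0.1~\mathrm{mHz}/f)^{1/2}$ \cite{LPF}. If this difference spans the temperature variation over the housing, the resulting acceleration noise is at most
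\begin{equation}
5.2~\mathrm{fm\,s^{-2}/Hz^{1/2}}\times(0.1~\mathrm{mHz}/f)^{1/2}.
\end{equation}
The LISA requirement relaxes at low frequency by the factor $[1+(0.4~\mathrm{mHz}/f)^2]^{1/2}$ \cite{LISA}. The ratio of the two is largest at 0.4~mHz, where it is below 40\% in power.

\section{Conclusions}

In the standard model of the GRS, the radiometric force and the radiation pressure between black surfaces are now known exactly for all gaps, as is their maximum over temperature distributions. For smooth patterns and equal gaps, the first order correction to the radiometric torque has the opposite sign to the earlier extrapolation.

The outgassing force is tied to the Brownian noise in two ways. Equation~(\ref{OG}) replaces an estimated conductance by a measurable quantity, with a proven error limit. Equation~(\ref{bound}) covers every source distribution, including the central sources left open in Ref.~\cite{Carbone}. At the pressure and thermal stability of LPF, even the worst distribution leaves thermal gradient noise below the total LISA requirement.

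Three limitations remain. The worst case total exceeds the nominal 100~pN/K of Ref.~\cite{Carbone}, so meeting that allocation still depends on cleanliness or on a direct calibration. The closed forms assume a plain box and full accommodation. Finally, for highly reflecting surfaces and a linear profile, Eq.~(\ref{RPbound}) does not improve on the simulated radiation pressure factors of Ref.~\cite{Carbone}.

\appendix

\section{Radiometer effect: details of the calculation}
\label{appR}

\subsection{The weight function}

The direction of a reemitted molecule does not depend on the wall temperature. Since $k$ is symmetric and normalized, the stationary flux $\nu$ is therefore uniform for every temperature distribution \cite{Sone,Hardt}. Only the mean momentum changes, by $\bar p\,\delta T/2T_0$ for molecules leaving the housing. The force vanishes in equilibrium and the recoil of the TM is unchanged. Summing over flights from $H$ to $M$ and using $\nu\bar p=3P/4$ gives Eq.~(\ref{FR}). Each impulse acts along a line through the point of emission, which gives the torque formula.

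Seen from $\rr\in H$, the TM fills a spherical polygon of solid angle $\Omega$, and $\pi\mathbf b=\int_\Omega\om(\om\cdot\nn)\,d\Omega$. Let a side of this polygon join the unit vectors $\mathbf e_1$ and $\mathbf e_2$, subtend the angle $\phi$, and lie in a plane with outward unit normal $\mathbf m$. We integrate $\nabla(\nn\cdot\mathbf R)=\nn$ over the sector of the unit ball spanned by the polygon. The divergence theorem gives (compare Ref.~\cite{Arvo})
\begin{equation}
\mathbf b=\frac1{3\pi}\Big[\Omega\,\nn-\sum_{\rm sides}\mathbf m\,\tan\frac\phi2\;\nn\cdot(\mathbf e_1+\mathbf e_2)\Big].
\end{equation}

\subsection{The linear profile}

It is easier to integrate from the TM side, where no ray is obstructed. With $\om$ now pointing away from the TM,
\begin{equation}
F_{Rx}=-\frac{3P}{8\pi T_0}\int_M\!dS\!\int\! d\Omega\,(\om\cdot\nn)\,\omega_x\,\delta T(\rr+\ell\om),
\label{fromTM}
\end{equation}
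where $\om\cdot\nn>0$. Insert $\delta T=-\Delta T(x+\ell\omega_x)/W_x$. The term in $x$ is evaluated with Eq.~(\ref{moments}) and $\int_Mxn_x\,dS=L^3$. In the other term, $\ell\,d\Omega$ is the integral of $d^3R/R^2$ along the ray. Thus
\begin{equation}
\kappa_RL^2W_x=L^3+\frac3{2\pi}\int_MdS\int d^3R\,\frac{\xi R_x^2}{R^5}.
\label{volume}
\end{equation}
Here $\xi=\mathbf R\cdot\nn$, and $\rr+\mathbf R$ covers the rectangular slab of the housing in front of the face containing $\rr$. Let $\eta,\zeta$ be the tangential components of $\mathbf R$, with $\eta$ along $x$ on the $Y$ and $Z$ faces. The integrand is $\xi^3/R^5$ on the $X$ faces and $\xi\eta^2/R^5$ on the others.

Direct differentiation gives, for $\xi>0$,
\begin{align}
\partial_\xi G_n&=\xi R+\eta\zeta\tau,\nonumber\\
\partial_\xi G_t&=2\xi\zeta A_\zeta+\xi\eta A_\eta+\eta\zeta\tau-2\xi R,
\label{first}
\end{align}
and then
\begin{align}
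\partial_\eta\partial_\zeta\partial_\xi G_n&=\tau-\xi\,\partial_\xi\tau,\nonumber\\
\partial_\eta\partial_\zeta\partial_\xi G_t&=\tau+\xi\,\partial_\eta A_\zeta .\nonumber
\end{align}
Since $\partial_\eta\partial_\zeta\tau=\xi/R^3$ and $\partial_\zeta A_\zeta=1/R$,
\begin{equation}
\partial_\eta^2\partial_\zeta^2\partial_\xi G_n=\frac{3\xi^3}{R^5},\qquad
\partial_\eta^2\partial_\zeta^2\partial_\xi G_t=\frac{3\xi\eta^2}{R^5}.
\label{fifth}
\end{equation}
Both $G_n$ and $G_t$ are even in $\eta$ and in $\zeta$. For an even function $f$ and $W=L+2d$,
\begin{equation}
\int_{-L/2}^{L/2}\!dy\int_{-W/2}^{W/2}\!dy'\,f''(y'-y)=2[f]_d^{L+d}.
\label{even}
\end{equation}
Applying this in both tangential directions and integrating over $\xi$, each face normal to axis $i$ contributes $4\mathcal G_i/3$ to the integral in Eq.~(\ref{volume}). The sum over six faces is Eq.~(\ref{kappa}).

For small gaps we use Eq.~(\ref{first}). Where $\eta$ and $\zeta$ are both near $L$, both derivatives equal $\pi L^2/2+O(Ld)$. At the other limits they are $O(Ld)$, except for the terms $2\xi L\ln(L/d)$ and $\xi L\ln(L/d)$ in $\partial_\xi G_t$. Up to $O(Ld^2)$ we therefore have $\mathcal G_x=\pi L^2d_x/2$ and $\mathcal G_y=\pi L^2d_y/2-\frac32Ld_y^2\ln(L/d)$, which gives Eq.~(\ref{expansion}).

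\subsection{Arbitrary profiles}

We first show that $b_x\le0$ wherever $x>0$. This is clear on the $X_+$ wall. On a side wall, suppose that a ray with $\omega_x>0$ hits the TM at abscissa $x+\ell\omega_x\le L/2$. The ray with $\omega_x$ reversed has the same weight. It reaches the same $(y,z)$ at abscissa $x-\ell\omega_x\in[-L/2,L/2]$, so it also hits the TM. Every positive contribution to $b_x$ is thus canceled.

Since $b_x$ is odd in $x$, we may subtract a constant from $\delta T$ so that $|\delta T|\le(T_{\max}-T_{\min})/2$. By the sign property, Eq.~(\ref{FR}) is then largest for the step $\delta T\propto-\operatorname{sgn}x$.

For this step, the $X$ faces contribute exactly 1 to $\kappa_*$ in Eq.~(\ref{fromTM}), since each sees a uniform temperature. On a side face we may replace $\operatorname{sgn}(x+\ell\omega_x)$ by $\operatorname{sgn}(x+\ell\omega_x)-\operatorname{sgn}x$, because $\omega_x$ averages to zero. This difference is $2\operatorname{sgn}\omega_x$ for rays that cross the plane $x=0$, and zero otherwise. We label these rays by their crossing point, so that $d\Omega=\eta\,dA/R^3$ with $\eta=|x|$. Counting both halves of the face, its contribution to $\kappa_*$ is
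\begin{equation}
\frac{3}{\pi L^2}\int_{\rm half\ face}\!\!dS\int dA\,\frac{\xi\eta^2}{R^5}.
\end{equation}
Now $\partial_\eta G_t=\xi\zeta\tau+\frac12(\xi^2-\zeta^2)A_\eta-\frac12\eta R$, which vanishes at $\eta=0$. By Eqs.~(\ref{fifth}) and (\ref{even}), the double integral is $2\mathcal H_i/3$. The four side faces together give Eq.~(\ref{kstar}).

To obtain Eq.~(\ref{rule}), use Eq.~(\ref{moments}) to write $\mathbf b=\frac23\nn-\int_Hk\,\om\,dS'$. Exchanging the ends of a flight reverses $\om$, so the second term contributes
\begin{equation}
-\frac{3P}{16T_0}\iint_{H\times H}k\,\om\,[\delta T(\rr)-\delta T(\rr')]\,dS\,dS'
\end{equation}
to the force. This proves Eq.~(\ref{rule}) with $D=\iint_{H\times H}k\ell$. The torque is treated in the same way, since $\rr\times\om=\rr'\times\om$.

The flights parallel to a given direction sweep the gap volume once, so the integral of $k\ell$ over all pairs is four times that volume. Let $\kappa_i$ be Eq.~(\ref{kappa}) for a gradient along axis $i$. Summing Eq.~(\ref{volume}) over the axes gives $\iint_{M\times H}k\ell=\frac23\sum_i(\kappa_iL^2W_i-L^3)$. Subtracting twice this amount,
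\begin{equation}
D=\tfrac43\sum_i\big(W_xW_yW_z-\kappa_iL^2W_i\big).
\label{D}
\end{equation}
By Eq.~(\ref{expansion}), $D=O(Ld^2\ln(L/d))$.

\section{Thermal radiation pressure: details of the calculation}
\label{appRP}

A black element emits an excess momentum $4\sigma T_0^3\delta T/c$ per unit area and time. It follows the cosine law and is absorbed at the first hit. The force thus has the weight $\mathbf b$ of Eq.~(\ref{FR}).

In a general enclosure, Kirchhoff's law makes the spectral radiance on any ray a weighted mean of the Planck radiances of the emitters. The excess radiance reaching the TM is therefore at most $2\sigma T_0^3\Delta T/\pi$ in magnitude. On an $X$ face, the $x$ impulse per unit incident momentum has cosine-weighted mean $\frac23(2-a)$. On a side face it is $(1-\rho_s)\omega_x$, and the cosine-weighted mean of $|\omega_x|$ is $4/3\pi$. Hence
\begin{equation}
|F_{RPx}|\le\frac{2\sigma T_0^3L^2\Delta T}{c}\Big[\frac43(2-a)+\frac{16}{3\pi}(1-\rho_s)\Big],
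\end{equation}
which is Eq.~(\ref{RPbound}).

\section{Outgassing and Brownian noise}
\label{appOG}

We use Campbell's theorem \cite{Rice}. Suppose that independent force pulses start at Poisson times with rate $\Gamma$, and that a pulse has the random Fourier transform $J(f)$. Then their one-sided noise spectrum is $2\Gamma\,\mathrm E|J(f)|^2$, where $\mathrm E$ is the expectation. Here one pulse is the entire force history of one molecule.

\subsection{The identity}

We count the openings as part of $H$, and write $Ku(\rr)=\int k\,u(\rr')\,dS'$ and $\langle u,v\rangle=\int_{H\cup M}uv\,dS$. Let $b_H$ equal $b_x$ on $H$, and let $b_M$ equal $-\frac23n_x$ on $M$, each vanishing on the other surface. With $b=b_H+b_M$, a flight that starts at $\rr$ gives the TM a mean $x$ impulse $\bar p\,b(\rr)$, by impact or by recoil.

Let $\bar p\,h(\rr)$ be the mean total impulse that a molecule leaving the solid point $\rr$ delivers before it escapes, and put $h=0$ on the openings. The probability of escape within a fixed number of flights is bounded below, so all the moments used here are finite. On the solid surfaces,
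\begin{equation}
h=b+Kh .
\label{h}
\end{equation}
A change $\delta q(\rr)$ in the outgassing of the housing produces the force $\bar p\langle\delta q,h\rangle$.

In equilibrium, molecules enter through the openings as a Poisson process, and flights from $dS$ to $dS'$ occur at the rate $\nu k\,dS\,dS'$. Write $J(0)=\sum_nj_n$, where $j_n$ is the impulse of the $n$th flight. Then
\begin{equation}
J(0)^2=\sum_nj_n^2+2\sum_nj_n\sum_{l>n}j_l .
\end{equation}
Equation~(\ref{moments}) gives $\iint_{H\times M}k\,\omega_x^2=2L^2$. Counting flights in both directions, the first sum accumulates at the mean rate $4\nu L^2\overline{p^2}$.

In the second sum, given that flight $n$ ends at $\rr$, the later impulses have mean total $\bar p\,h(\rr)$. A flight and its reverse give the TM the same impulse, so the flights ending at $\rr$ have mean impulse $\bar p\,b(\rr)$. The second term thus accumulates at the mean rate $2\nu\bar p^{\,2}\langle b,h\rangle$, and
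\begin{equation}
S_F=8\nu L^2\overline{p^2}+4\nu\bar p^{\,2}\langle b,h\rangle .
\label{GK}
\end{equation}

Define $w=b_H+Kb_M$, which vanishes on $M$ because the TM is convex. Applying Eq.~(\ref{h}) on $M$, and using $\langle b_M,b_M\rangle=8L^2/9$,
\begin{equation}
\langle b,h\rangle=\tfrac89L^2+\langle w,h\rangle .
\label{split}
\end{equation}
By Eq.~(\ref{momenta}), the terms of Eq.~(\ref{GK}) that do not involve $w$ sum to $(32+4\pi)\nu L^2mk_BT_0$. This is exactly Eq.~(\ref{Sinf}). What remains is
\begin{equation}
\Delta S_F=4\nu\bar p^{\,2}\langle w,h\rangle=3P\bar p\,\langle w,h\rangle,
\label{identity}
\end{equation}
or equivalently $\langle w,h\rangle=BL^2$.

The pattern $\delta q=\frac38\Delta q\,w$ therefore produces exactly the force $\Delta q\,\Delta S_F/8P$. On the $X_\mp$ walls, far from the TM edges, $w$ approaches $\pm\frac43$, so this pattern approaches $\pm\Delta q/2$.

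\subsection{Uniform outgassing of the $X$ walls}

The uniform pattern is $\delta q=\frac38\Delta q\,w_0$, where $w_0=\frac43n_x$ on $H$ and $w_0=0$ on $M$. Thus $e=\langle w_0-w,h\rangle/BL^2$. To bound it we write $w_0-w$ as the divergence of a flow, as in Thomson's principle for electrical networks \cite{Doyle}. Define the antisymmetric function
\begin{equation}
\psi(\rr,\rr')=\begin{cases}
2\omega_x,&\rr\in H,\ \rr'\in H,\\
\omega_x+\tfrac23n_x',&\rr\in H,\ \rr'\in M,
\end{cases}
\end{equation}
with $\psi(\rr',\rr)=-\psi(\rr,\rr')$. By Eq.~(\ref{moments}), $\int k\psi\,dS'$ vanishes on $M$. On $H$ it equals
\[
2\big(\tfrac23n_x-b_H\big)+b_H-Kb_M=w_0-w .
\]
It follows that
\begin{equation}
\langle w_0-w,h\rangle=\tfrac12\iint k\,\psi\,[h(\rr)-h(\rr')] .
\label{pair}
\end{equation}
Equations~(\ref{h}) and (\ref{split}), with $h=0$ on the openings, give
\begin{equation}
\tfrac12\iint k\,[h(\rr)-h(\rr')]^2=\langle h,h-Kh\rangle=\big(B+\tfrac89\big)L^2 .
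\end{equation}

In $\frac12\iint k\psi^2$, the pairs with one point on $M$ contribute $2L^2-\frac89L^2$. By Eq.~(\ref{moments}), the pairs with both points on $H$ contribute
\[
2\iint_{H\times H}\!\!k\,\omega_x^2=2W_yW_z+W_x(W_y+W_z)-4L^2 .
\]
The total is $\lambda L^2$. The Cauchy--Schwarz inequality applied to Eq.~(\ref{pair}) now gives $|e|\le\epsilon$, which proves Eq.~(\ref{OG}).

\subsection{Arbitrary sources}

Let $s$ label the position and species of a source in the housing. Let $q(s)\,ds$ be its release rate, $q'(s)\ge0$ the temperature derivative of $q$, and $J_s(f)$ the pulse of one of its molecules. Then
\begin{equation}
\Gamma'=\int q'\,ds,\qquad S_F'(f)\ge2\int q'\,\mathrm E|J_s(f)|^2\,ds .
\end{equation}
The second relation is Campbell's theorem. It is an inequality because sources outside the housing add further nonnegative terms.

A temperature modulation of amplitude $\delta T(s)$ at frequency $f$ produces the mean force $\delta F=\int q'\,\delta T\,\mathrm EJ_s(f)\,ds$. By the Cauchy--Schwarz inequality and $|\mathrm EJ|^2\le\mathrm E|J|^2$,
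\begin{align}
|\delta F|^2&\le\int q'|\delta T|^2ds\int q'\,\mathrm E|J_s|^2ds\nonumber\\
&\le\tfrac12\,\Gamma'S_F'(f)\,\max|\delta T|^2 .
\end{align}
Setting $\max|\delta T|=\Delta T/2$ proves Eq.~(\ref{bound}).

The constant cannot be lowered under these hypotheses alone. Equality holds if all sources are in the housing, every molecule delivers a single impulse of the same magnitude, and its sign is that of $\delta T=\pm\Delta T/2$ at its source.

\end{document}
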